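# When the center of a Green biset functor equals its commutant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc and Romero embedded the commutant $CA$ of a Green biset functor $A$ in its center $ZA$, and used this embedding to decompose the category of $A$-modules. We prove that the embedding is an isomorphism for every flat Green biset functor on the class of all finite groups, over any commutative ring. This determines the centers of the Burnside functor, its shifts and the fibered Burnside functors. It shows that the category of biset functors over a field has a single block, and that the Bouc–Romero decomposition for shifted Burnside functors cannot be refined. We also determine exactly for which extension-closed classes of groups, and over which rings, the biset category has only scalars in its center.

## 1. Introduction

Throughout, $R$ is a nonzero commutative ring, and $\mathcal D$ is a class of finite groups that is closed under subquotients and extensions and contains a nontrivial group. Examples are all finite groups, solvable groups and $\pi$-groups. Either $\mathcal D$ is the class of all $p$-groups for a prime $p$, or it *involves two primes*, meaning that it contains $C_p$ and $C_q$ for some primes $p\ne q$.

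A biset functor is an $R$-linear functor from the biset category of $\mathcal D$ to $R$-modules [B1]. The shift of $F$ by $H$ is $F_H=F(-\times H)$. The shifts $RB_H$ of the Burnside functor are the representable functors, so the projective functors are the summands of their direct sums. A functor is *flat* if it is a filtered colimit of projective functors.

Let $A$ be a Green biset functor. Its *commutant* $CA(L)$ consists of the $a\in A(L)$ such that $a\times b=b\times a$, up to exchanging the factors, for all $X$ and all $b\in A(X)$. Its *center* $ZA(L)$ consists of the natural transformations from the identity functor of $A\text{-Mod}$ to the shift by $L$. In particular, $ZA(1)$ is the center of the category $A\text{-Mod}$.

### Previous results

Bouc and Romero [BR, §§4–5] proved the following.

* $ZA$ is a Green biset functor, and there is an injective morphism $\iota_A:CA\to ZA$. If $A$ is commutative, this makes $A$ a direct summand of $ZA$.
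* A decomposition $1=\sum e_i$ into orthogonal idempotents of $CA(1)$ gives $A\text{-Mod}\simeq\prod e_iA\text{-Mod}$. In particular, for a field $k$ of characteristic $0$,
$$kB_H\text{-Mod}\simeq\prod_{K}\,(e_K^H\,kB_H)\text{-Mod},\tag{$*$}$$
where $K$ runs over the conjugacy classes of subgroups of $H$.

For $p$-groups with $p\in R^\times$, Bouc [B2, Theorem 7.4] constructed nonzero orthogonal idempotents of $Z(RB)(1)$, indexed by the atoric $p$-groups. Thus $\iota_A$ can be far from surjective [BR, §5.2.1]. Coşkun and Muslumov [CM] extended this construction to $\mathbb C^\times$-fibered $p$-biset functors. For shifted functors of linear representations in characteristic $0$, the module category is semisimple [BR2].

For Burnside functors, these results construct central elements but give no upper bound on the center. To my knowledge, neither the center of the biset category of all finite groups nor the optimality of $(*)$ has been determined, even over $\mathbb C$.

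### New results

**Theorem A.** *Suppose that $\mathcal D$ involves two primes. Let $A$ be a Green biset functor, not necessarily commutative, whose underlying biset functor embeds in a product of flat functors. Then $\iota_A:CA\to ZA$ is an isomorphism.*

**Theorem B.** *Let $\mathcal D$ be the class of finite $p$-groups. The following are equivalent.*

* *(a) The additive group of $R$ has no nonzero $p$-divisible subgroup.*
* *(b) $\iota_A$ is an isomorphism for every Green biset functor $A$ whose underlying biset functor embeds in a product of projective functors.*
* *(c) The center of the category of biset functors consists of the scalars $R$.*

Condition (a) holds for $\mathbb Z$ and for every ring of characteristic $p$. For a Noetherian domain it says that $p\notin R^\times$, by Krull's intersection theorem. Over such rings, Bouc's invertibility hypothesis is therefore necessary for any nonscalar central element to exist.

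Call $(\mathcal D,R)$ *exceptional* if $\mathcal D$ is the class of $p$-groups and (a) fails. By Theorems A and B, $\iota_{RB}$ is an isomorphism if and only if $(\mathcal D,R)$ is not exceptional. We do not compute the center in the exceptional case.

**Corollary C.** *Suppose that $(\mathcal D,R)$ is not exceptional, and let $H\in\mathcal D$.*

1. *$Z(RB_H)\cong RB_H$. In particular, the center of $RB_H\text{-Mod}$ is $RB(H)$.*
2. *If $R=k$ is a field of characteristic $0$, every factor of $(*)$ has center $k$. Hence $(*)$ is the block decomposition.*
3. *If $R=\mathbb Z$, the blocks of $B_H\text{-Mod}$ correspond to the conjugacy classes of perfect subgroups of $H$.*
4. *Let $C$ be an abelian group, assumed finite if $\mathcal D$ consists of $p$-groups. The category of $C$-fibered biset functors has center $R$. It is therefore indecomposable if $R$ has no nontrivial idempotents. The case $C=1$ is that of ordinary biset functors.*

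The proof of Theorem A is effective, and gives a result on individual double Burnside rings.

**Theorem D.** *Let $G$ be a finite group, let $p\neq q$ be primes, and choose $n$ with $q^n>(q|G|^2)^{|G|}$. Let $\Omega=C_p\wr(C_q^{\,n}\wr G)$, using regular wreath products. For every central element $z$ of $RB(\Omega,\Omega)$,*
$$\mathrm{Def}^\Omega_G\circ z\circ \mathrm{Inf}_G^\Omega\in R\cdot \mathrm{id}_G .$$
*If $R$ is a field, the modules $F(\Omega)$, for all simple biset functors $F$ with $F(G)\neq0$, lie in a single block of $RB(\Omega,\Omega)$.*

Some hypothesis on $A$ is needed in Theorem A, as the example in Section 5 shows.

**Method.** We express the component at $G$ of a central element as a combination of transitive sets. We then use extensions of $G$ to show that only diagonal stabilizers occur. The use of abelian extensions in Lemma 3 is in the spirit of the work of Jarden and Lubotzky on normal automorphisms of free profinite and free groups. Lemma 4 is a fixed-point analogue of the vanishing of Bouc's constants $m_{G,N}$ [B1, Chapter 5]. Discarding orbits of length divisible by $p$, as we do in Section 4, is also the mechanism behind Ardakov and Schneider's computation of Bernstein centers in natural characteristic [AS].

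## 2. Compatible families

Let $F$ be a biset functor. A homomorphism $f:X\to Y$ induces maps $f_*:F(X)\to F(Y)$ and $f^*:F(Y)\to F(X)$, through the bisets ${}_YY_X$ and ${}_XY_Y$.

A *compatible family* in $F$, on a class $\mathcal T\subseteq\mathcal D$, consists of elements $t_X\in F(X\times X)$ for $X\in\mathcal T$ such that
$$(f\times1)_*\,t_X=(1\times f)^*\,t_Y,\tag{1}$$
$$(1\times f)_*\,t_X=(f\times 1)^*\,t_Y\tag{2}$$
for every homomorphism $f:X\to Y$ between groups in $\mathcal T$. For $F=RB$, these equations say that the endomorphisms $t_X$ commute with the two bisets attached to $f$.

Call $F$ *rigid* if every compatible family in $F$ on $\mathcal D$ with $t_1=0$ is zero. Rigidity passes to subfunctors and products, hence also to direct sums.

**Lemma 1.** *If $A$ is a Green biset functor and every shift $A_L$ is rigid, then $\iota_A$ is an isomorphism.*

*Proof.* Let $\mathcal P_A$ be the category with objects the groups in $\mathcal D$ and with $\mathrm{Hom}(X,Y)=A(Y\times X)$. By [BR, §4.1], an element $t\in ZA(L)$ is a family $t_X\in A(X\times L\times X)$ such that
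$$\alpha\circ t_X=t_Y\circ\alpha\qquad\text{for all }\alpha\in A(Y\times X).$$
The compositions are taken in $\mathcal P_A$, over $X$ and over $Y$ respectively. Composing with the image of a biset amounts to applying that biset to the corresponding factor. So, after moving $L$ to the last place, $t$ is a compatible family in $A_L$.

Put $a=t_1\in A(L)$ and
$$a^\sharp_X=\mathrm{Ind}_{\Delta(X)\times L}^{X\times X\times L}\,\mathrm{Inf}_L^{X\times L}\,a .$$
The family $a^\sharp$ is compatible, since it is the image of the family of identity bisets under the Yoneda morphism $RB\to A_L$ determined by $a$. As $a_1^\sharp=t_1$, rigidity gives $t=a^\sharp$.

Up to the order of the factors, $a^\sharp_X=a\times\varepsilon_X$, where $\varepsilon_X$ is the identity of $X$ in $\mathcal P_A$. For $b\in A(X)=\mathrm{Hom}(1,X)$ we obtain, again up to the order of the factors,
$$b\times a=b\circ t_1=t_X\circ b=a\times(\varepsilon_X\circ b)=a\times b .$$
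So $a\in CA(L)$. For such $a$ one has $\iota_A(a)=a^\sharp$, and $\iota_A$ is injective [BR, §4.2]. This proves the lemma. ∎

Shifting is exact, commutes with products and colimits, and sends $RB_H$ to $RB_{L\times H}$. The hypotheses on $A$ in Theorems A and B(b) therefore pass to $A_L$. It remains to prove that flat functors, respectively projective functors, are rigid.

### Coefficients

For $x\in RB(W)$ and $U\le W$, let $c_U(x)$ be the coefficient of $[W/U]$ in $x$. For a finite $W$-set $S$, Möbius inversion in the subgroup lattice gives the equality of integers
$$c_U(S)\,|N_W(U):U|=\#\{s\in S: W_s=U\}=\sum_{U\le T\le W}\mu(U,T)\,|S^T|.\tag{3}$$

For $f:X\to Y$ we have $f_*[X/U]=[Y/f(U)]$, and $f^*$ is restriction of the action along $f$. If $f$ is surjective, then $f_*$ takes orbits under $\ker f$, and $f^*[Y/U]=[X/f^{-1}(U)]$. When working in $RB_L$, we omit the identity map of $L$ from the notation.

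Call $U\le G\times G\times L$ *diagonal* if it is conjugate to a subgroup of $\Delta(G)\times L$. Equivalently, $U$ has a fixed point on the set $G$ for the action
$$(u_1,u_2,l)\cdot g=u_1gu_2^{-1}.$$

**Lemma 2.** *Let $t$ be a compatible family in $RB_L$ on a class containing $1$ and $G$. If $t_1=0$ and $c_U(t_G)=0$ for all nondiagonal $U$, then $t_G=0$.*

*Proof.* We can write $t_G=\Delta_*x$, with $x\in RB(G\times L)$ and $\Delta:G\to G\times G$ the diagonal map. Equation (2) for $f:G\to1$ gives $x=(1\times f)_*t_G=(f\times1)^*t_1=0$. ∎

## 3. Two primes

Fix primes $p\ne q$ with $C_p,C_q\in\mathcal D$. Fix $G\in\mathcal D$ and $n$ with $q^n>(q|G|^2)^{|G|}$. Put
$$N=(\mathbb F_qG)^n,\qquad \Gamma=N\rtimes G,\qquad N^\vee=\mathrm{Hom}(N,\mathbb F_q).$$
Choose a nontrivial simple representation $I$ of the additive group $\mathbb F_q$ over $\mathbb F_p$. For $0\neq\chi\in N^\vee$, let $I_\chi$ be its pullback to $N$ along $\chi$, and let $M_\chi=\mathrm{Ind}_N^\Gamma I_\chi$. We use the finite set of groups
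$$\mathcal T=\{1,G,\Gamma\}\cup\{M_\chi\rtimes\Gamma:\ 0\ne\chi\in N^\vee\}\subseteq\mathcal D .$$
This set does not depend on the group $L\in\mathcal D$ appearing below.

**Lemma 3.** *Let $V\le\Gamma\times\Gamma\times L$ have nondiagonal image $U$ in $G\times G\times L$. Suppose that the first projection maps $Q=V\cap(N\times N\times1)$ onto $N$. Then there is $\chi\neq0$ such that*
$$M_1^Q=0,\qquad \mathrm{Hom}_Q(M_2,M_1)=0,\tag{4}$$
*where $M_i$ denotes $M_\chi$ with $Q$ acting through the $i$-th projection.*

*Proof.* Let
$$\Theta=\{(\xi,\eta)\in N^\vee\times N^\vee:\ \xi(x)=\eta(y)\text{ for all }(x,y)\in Q\}.$$
Since $Q$ is normal in $V$, the subspace $\Theta$ is stable under $U$. Since $Q$ projects onto the first factor, an element $(\xi,\eta)\in\Theta$ is determined by $\eta$. For $c\in\mathbb F_q^\times$ and $g,h\in G$, put
$$D_{c,g,h}=\{\chi\in N^\vee:\ (c\,g\chi,h\chi)\in\Theta\}.$$

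We claim that these subspaces do not cover $N^\vee$. If they did, some $D_{c,g,h}$ would have index at most $q|G|^2$. The intersection $D$ of its $G$-translates would then be a submodule of index less than $q^n$. The fixed space of a nonidentity element of $G$ on the free module $N^\vee$ has codimension at least $n$. Hence $G$ acts faithfully on $D$.

Take $(u_1,u_2,l)\in U$ and $\chi\in D$. Both
$$(c\,u_1g\chi,\ u_2h\chi)\qquad\text{and}\qquad(c\,gh^{-1}u_2h\chi,\ u_2h\chi)$$
lie in $\Theta$: the first by stability under $U$, and the second because $h^{-1}u_2h\chi\in D$. Their first components are therefore equal. Faithfulness gives $u_1g=gh^{-1}u_2h$. So $U$ fixes $gh^{-1}$, which is impossible because $U$ is nondiagonal. This proves the claim.

Choose $\chi$ outside all the $D_{c,g,h}$. In particular, $\chi\ne0$. The restriction of $M_\chi$ to $N$ is $\bigoplus_gI_{g\chi}$. Thus $M_1$ is a sum of nontrivial simple $Q$-modules, with kernels $\ker(g\chi\circ\mathrm{pr}_1)$. Likewise $M_2$ is a sum of modules that are simple or have trivial action, with kernels $\ker(h\chi\circ \mathrm{pr}_2)$. Two linear forms on $Q$ with the same kernel are proportional. By the choice of $\chi$, no kernel of the first kind equals one of the second kind. This gives (4). ∎

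**Lemma 4.** *If $t$ is a compatible family in $RB_L$ on $\mathcal T$, and $V$ is as in Lemma 3, then $c_V(t_\Gamma)=0$.*

*Proof.* Choose $\chi$ by Lemma 3. Let $\widehat\Gamma=M_\chi\rtimes\Gamma$, with projection $\pi:\widehat\Gamma\to\Gamma$ and section $s:\Gamma\to\widehat\Gamma$. Identify $M_1,M_2$ with the two copies of $M_\chi$ in $\widehat\Gamma\times\widehat\Gamma\times L$. This group is $M_1\rtimes W$, where $W=\Gamma\times\widehat\Gamma\times L$. Put $\widetilde V=M_2\rtimes V\le W$.

Let $S$ be a finite $(M_1\rtimes W)$-set. We claim that
$$S^T\longrightarrow(M_1\backslash S)^T\quad\text{is bijective whenever }\widetilde V\le T\le W.\tag{5}$$

Write $T=M_2\rtimes V'$, with $V\le V'\le\Gamma\times\Gamma\times L$. Then $Q'=V'\cap(N\times N\times1)$ is a $q$-group containing $Q$, and $M_2\rtimes Q'$ is normal in $T$.

Let $O$ be a $T$-stable $M_1$-orbit in $S$. It is an affine space over a quotient $\overline M$ of $M_1$, and $T$ acts on it affinely. By Maschke's theorem, $\overline M$ is isomorphic to a summand of the $Q$-module $M_1$.

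Since $|Q'|$ is prime to $p$, the group $Q'$ fixes a point $o\in O$, namely the barycenter of any of its orbits. This fixed point is unique, because $\overline M^{\,Q}=0$ by (4). The group $M_2$ commutes with $M_1$, so it acts on $O$ by translations. The resulting homomorphism $M_2\to\overline M$ is $Q$-equivariant, hence zero by (4). Thus $o$ is the unique fixed point of $M_2\rtimes Q'$ in $O$. By normality, $T$ fixes $o$. This proves (5).

By (3) and (5), the $W$-sets $S$ and $M_1\backslash S$ have the same integer coefficient at $\widetilde V$. By linearity,
$$c_{\widetilde V}\big((\pi\times1)_*t_{\widehat\Gamma}\big)=c_{\widetilde V}\big((s\times1)^*t_{\widehat\Gamma}\big).$$
By (1), the left side is $c_{\widetilde V}((1\times\pi)^*t_\Gamma)=c_V(t_\Gamma)$. By (2), the right side is $c_{\widetilde V}((1\times s)_*t_\Gamma)$. This is zero: all stabilizers occurring in $(1\times s)_*t_\Gamma$ meet $M_2$ trivially, whereas $\widetilde V$ contains $M_2\neq 0$. ∎

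**Proposition 5.** *Let $F$ be flat, and let $t$ be a compatible family in $F$ on $\mathcal T$. If $t_1=0$, then $t_G=0$.*

*Proof.* First let $F=RB_L$, and let $U\le G\times G\times L$ be nondiagonal. Let $r:\Gamma\to G$ be the projection, and put $\widetilde U=(r\times1)^{-1}(U)\le\Gamma\times G\times L$. Comparing coefficients at $\widetilde U$ in
$$(1\times r)_*t_\Gamma=(r\times1)^*t_G$$
shows that $c_U(t_G)$ is a sum of coefficients $c_V(t_\Gamma)$ with $(1\times r)(V)=\widetilde U$.

Such a subgroup $V$ has image $U$. Since $N\times1\times1\le\widetilde U$, for every $x\in N$ there is $y\in N$ with $(x,y,1)\in V$. So Lemma 4 applies to $V$. Hence $c_U(t_G)=0$, and Lemma 2 gives $t_G=0$.

The assertion passes to direct sums and summands, so it holds for projective functors. Finally, let $F$ be a filtered colimit of projective functors $F_i$. A compatible family on $\mathcal T$ with $t_1=0$ consists of finitely many elements satisfying finitely many equations. It therefore lifts to such a family in some $F_i$. The component at $G$ of this lift vanishes, so $t_G=0$. ∎

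**Proof of Theorem A.** Since $G$ was arbitrary, Proposition 5 shows that flat functors are rigid. So are subfunctors of their products. Apply Lemma 1. ∎

**Proof of Theorem D.** Take $\mathcal D$ to be the class of all finite groups. We have $\Omega=\mathbb F_p\Gamma\rtimes\Gamma$, and each $M_\chi$ is a quotient of $\mathbb F_p\Gamma$. So every $X\in\mathcal T$ is a quotient of $\Omega$. Let $d_X$ and $i_X$ be the corresponding deflation and inflation, so that $d_Xi_X=\mathrm{id}_X$.

Put $t_X=d_Xz\,i_X$. For $X,Y\in\mathcal T$ and $\alpha\in RB(Y,X)$, centrality of $z$ gives
$$\alpha t_X=d_Y(i_Y\alpha d_X)z\,i_X=d_Yz(i_Y\alpha d_X)i_X=t_Y\alpha .$$
Thus $t$ is compatible, and $t_1\in R$. Applying Proposition 5 to the family $t_X-t_1\,\mathrm{id}_X$ gives $t_G=t_1\,\mathrm{id}_G$.

Write $\omega(z)$ for this scalar. Since $z$ commutes with $i_Gd_G$, we have $d_Gz=\omega(z)d_G$. So $\omega$ is a unital ring homomorphism. If $R$ is a field, exactly one block idempotent $b$ has $\omega(b)=1$.

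Let $F$ be simple with $F(G)\neq0$. Then $d_Gb=d_G$ maps $F(\Omega)$ onto $F(G)$, so $bF(\Omega)\neq0$. A nonzero evaluation of a simple functor is a simple module [B1, Chapter 4]. Hence $F(\Omega)$ belongs to $b$. ∎

## 4. One prime

In this section $\mathcal D$ is the class of finite $p$-groups.

**Proposition 6.** *For every $p$-group $L$, the functor $\mathbb F_pB_L$ is rigid.*

*Proof.* Let $t$ be a compatible family. Fix a $p$-group $G$ and a nondiagonal subgroup $U$ of $W=G\times G\times L$. By Lemma 2, it suffices to prove $c_U(t_G)=0$. Put
$$m=|G|,\qquad n=|W|^2+m+1,\qquad N=(\mathbb F_pG)^n,\qquad\Gamma=N\rtimes G .$$

View $N$ as a module of row vectors, with basis $e_1,\dots,e_n$ and with $G$ acting on the left. Let $P$ be the $p$-group of upper unitriangular $n\times n$ matrices over $\mathbb F_pG$. Its right action on $N$ commutes with $G$. So $P$ acts on $\Gamma$ by automorphisms fixing $G$ pointwise.

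Let $\sigma=\sum_{g\in G}g$ and $K=\mathbb F_p\sigma e_n$. This is a central subgroup of $\Gamma$ of order $p$, fixed by $P$. Write $N_i$ and $K_i$ for the copies of $N$ and $K$ in the $i$-th factor of $\Gamma\times\Gamma\times L$.

For a finite $(\Gamma\times\Gamma\times L)$-set $S$, let $S^\circ$ be the union of its free $N_1$-orbits. Regard $N_1\backslash S^\circ$ as a $W$-set by restriction, and define
$$\varphi(S)=c_U(N_1\backslash S^\circ)\bmod p.$$
Extend $\varphi$ linearly, and write $\varphi(V)$ for its value on $(\Gamma\times\Gamma\times L)/V$.

**Step 1: a formula for $c_U(t_G)$.** The value $\varphi(S)$ depends only on the restriction of $S$ to $N_1\rtimes W=\Gamma\times G\times L$. By (1) for the inclusion $G\to\Gamma$, the restriction of $t_\Gamma$ to this group is induced from $t_G$. A set induced from $W$ is $N_1$-free, and its set of $N_1$-orbits is the original $W$-set. Thus $\varphi(t_\Gamma)=c_U(t_G)$.

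For the quotient map $r:\Gamma\to\Gamma/K$, equation (2) gives
$$(1\times r)^*(1\times r)_*t_\Gamma=(r\times r)^*t_{\Gamma/K}.$$
The right side is a combination of sets on which $K_1$ acts trivially, so $\varphi$ vanishes on it. The operator on the left replaces each stabilizer $V$ by $VK_2$. Hence
$$c_U(t_G)=\sum_{[V]}c_V(t_\Gamma)\big(\varphi(V)-\varphi(VK_2)\big),\tag{6}$$
where the sum is over the conjugacy classes of subgroups of $\Gamma\times\Gamma\times L$.

Let $P$ act simultaneously on both copies of $\Gamma$. It fixes $t_\Gamma$, by (1) applied to automorphisms. It preserves $N_1$ and $K_2$ and fixes $W$ pointwise, so it also preserves $\varphi$. The summands of (6) are therefore constant on $P$-orbits. In characteristic $p$, only the classes fixed by $P$ contribute.

**Step 2: subgroups detected by $\varphi$.** We show that $\varphi(V)\ne0$ implies:

1. $V\cap N_1=1$;
2. the image of $V$ in $W$ is nondiagonal;
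3. the second projection of $V\cap(N\times N\times1)$ has codimension $d<|W|^2$ in $N$.

Let $S=(\Gamma\times\Gamma\times L)/V$. If the first property fails, then $S^\circ$ is empty. So it holds, and $\varphi(V)=c_U(Y)\bmod p$ with $Y=N_1\backslash S$. The group $U$ fixes a point of $Y$, so a conjugate of $U$ lies in the image of $V$. This gives the second property.

Each $N_2$-orbit in $Y$ is an affine space of dimension $d$ over $\mathbb F_p$. Let $T\le W$. Since $T$ is a $p$-group, any finite $\mathbb F_pT$-module $M$ embeds in a free module of rank $\dim M^T$. So $\dim M^T\ge\dim M/|T|$. The $T$-fixed points in an $N_2$-orbit thus form either the empty set or an affine space of dimension at least $d/|W|$.

If $d\ge|W|^2$, it follows that $p^{|W|}$ divides every $|Y^T|$. By (3), it divides $c_U(Y)\,|N_W(U):U|$. Since $p^{|W|}>|W|$, this forces $p\mid c_U(Y)$, a contradiction. This gives the third property.

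**Step 3: fixed classes contribute zero.** Suppose that $[V]$ is fixed by $P$ and that $\varphi(V)\ne\varphi(VK_2)$. We derive a contradiction by showing $K_2\le V$.

Put $Q=V\cap(N\times N\times1)$. Step 2 applies to $V$ or to $VK_2$. In either case, $V\cap N_1=1$, the image $\overline V$ of $V$ in $W$ is nondiagonal, and
$$\operatorname{codim}\mathrm{pr}_2(Q)\le|W|^2<n-m .$$
The vectors whose first $n-m$ coordinates have augmentation zero form a subspace of codimension $n-m$. Since $\mathbb F_pG$ is a local ring, there are therefore $(x,y)\in Q$ and $i\le n-m$ such that $y_i$ is a unit.

Let $z\in P$. Since $z$ fixes $[V]$, we have $Qz=wQ$ for some $w\in G\times G$. The left and right actions commute, so $Qz^m=w^mQ=Q$.

Choose indices $i=i_0<i_1<\dots<i_m=n$. For $\beta\in\mathbb F_pG$, define, in terms of matrix units,
$$J=\beta E_{i_0i_1}+E_{i_1i_2}+\dots+E_{i_{m-1}i_m}.$$
Then $1+J\in P$. As $m$ is a power of $p$, we have $(1+J)^m=1+J^m=1+\beta E_{in}$. So the additive group $Q$ is stable under right multiplication by every $\beta E_{in}$. Apply this to $(x,y)$ with $\beta=y_i^{-1}\alpha$. Setting $\lambda=x_iy_i^{-1}$, we get
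$$(\lambda\alpha e_n,\ \alpha e_n)\in Q\qquad\text{for all }\alpha\in\mathbb F_pG.\tag{7}$$

Let $(u_1,u_2,l)\in\overline V$. Since $Q$ is normal in $V$, it contains $(u_1\lambda e_n,u_2e_n)$. By (7), it also contains $(\lambda u_2e_n,u_2e_n)$. Since $V\cap N_1=1$, we conclude that $u_1\lambda u_2^{-1}=\lambda$.

The coefficients of $\lambda$ are thus constant on the orbits of $\overline V$ on $G$. All these orbits have length divisible by $p$, because $\overline V$ is a nondiagonal $p$-group. So $\lambda$ has augmentation zero, and $\lambda\sigma=0$. Taking $\alpha=\sigma$ in (7) gives $(0,\sigma e_n)\in Q$. This means $K_2\le V$, the required contradiction.

The sum (6) is therefore zero. ∎

**Proof of Theorem B.**

*(a)⇒(b).* Fix $L$, and let $X$ run over representatives of the isomorphism classes of $p$-groups. Conditions (1), (2) and $t_1=0$ form a system of homogeneous linear equations in the unknowns $c_U(t_X)$. Each equation involves finitely many unknowns and has integer coefficients independent of $R$.

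Let $\mathcal K$ be the abelian group with these unknowns as generators and these equations as relations. The solutions in $R$ are the elements of $\mathrm{Hom}_{\mathbb Z}(\mathcal K,R)$. Proposition 6 says that $\mathrm{Hom}(\mathcal K,\mathbb F_p)=0$, so $\mathcal K=p\mathcal K$. The image of any homomorphism $\mathcal K\to R$ is then $p$-divisible, hence zero by (a).

So every $RB_L$ is rigid. Hence so is every projective functor, and every subfunctor of a product of projective functors. Apply Lemma 1.

*(b)⇒(c).* Take $A=RB$ and evaluate at the trivial group.

*(c)⇒(a).* Suppose that (a) fails. Choose $r_0,r_1,\ldots\in R$ with $r_0\ne0$ and $pr_{j+1}=r_j$. Then $p^{-j}\mapsto r_j$ defines a nonzero additive map $\theta:R_0\to R$, where $R_0=\mathbb Z[1/p]$.

By [B2, Theorem 7.4], the center of the biset category of $p$-groups over $R_0$ contains an idempotent $z\neq0,1$. Replacing $z$ by $1-z$ if necessary, we may assume $z_1=0$. Choose $X$ with $z_X\ne0$, and let $\mathfrak a$ be the ideal of $R_0$ generated by the coefficients of $z_X$. From $z_X^2=z_X$ we get $\mathfrak a=\mathfrak a^2$. As $R_0$ is a principal ideal domain, $\mathfrak a=R_0$.

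Consequently, $\theta(ac)\ne0$ for some $a\in R_0$ and some coefficient $c$ of $z_X$. Apply $\theta$ to all coefficients of the family $az$. Composition of bisets has integer structure constants, so the resulting family still commutes with all bisets. It is a central element over $R$ that vanishes at $1$ but not at $X$. It is not a scalar, so (c) fails. ∎

## 5. Blocks, and a counterexample without flatness

**Proof of Corollary C.** The Green functor $RB_H$ is commutative and is projective as a biset functor. So part 1 follows from Theorems A and B.

Decompositions of $A\text{-Mod}$ as a product of two categories correspond to idempotents of its center. The factor belonging to an idempotent $e$ has center $e\,ZA(1)$. Part 2 follows because $e_K^H\,kB(H)\cong k$. Part 3 follows from Dress's theorem [D] that the primitive idempotents of $B(H)$ correspond to the conjugacy classes of perfect subgroups of $H$.

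For part 4, recall that $C$-fibered biset functors [BC] are the modules over the fibered Burnside functor $RB^C$. Its value at $X$ is free on the conjugacy classes of pairs $(V,\psi)$, with $V\le X$ and $\psi\in\mathrm{Hom}(V,C)$. In particular, $RB^C(1)=R$.

If $C$ is finite, $RB^C$ is the quotient of $RB_C$ by the span of the transitive sets on which $C$ does not act freely. For $C'\le C$, the map $e_{C'}:S\mapsto C'\backslash S$ is an idempotent endomorphism of $RB_C$, and these maps commute. Consider the faithful idempotent (compare [B1, Chapter 6])
$$\prod_{1\neq C'\le C}(1-e_{C'}).$$
Its kernel is the sum of the images of the $e_{C'}$ with $C'\ne1$, which is exactly the span above. Hence $RB^C$ is a summand of $RB_C$, and is projective.

For arbitrary $C$, the functor $RB^C$ is the directed union of the $RB^{C'}$ over the finite subgroups $C'\le C$. It is therefore flat. Theorems A and B now give part 4. ∎

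**Example.** The hypothesis on $A$ cannot be removed from Theorem A. Let $A=\mathbb QR_{\mathbb Q}$ be the functor of rational representations on all finite groups. By Artin's induction theorem, $A(X)$ consists of the class functions $X\to\mathbb Q$ invariant under $x\mapsto x^j$ for all $j$ prime to $|X|$. Composition over $Y$ in $\mathcal P_A$ is
$$(\alpha\circ\beta)(x,z)=\frac1{|Y|}\sum_{y\in Y}\alpha(x,y)\beta(y,z).$$
Define $t_X\in A(X\times X)$ by
$$t_X(x,x')=\#\{g\in X: gxg^{-1}=x'^{-1}\}.$$
For $\alpha\in A(Y\times X)$ we have
$$(t_Y\circ\alpha)(y,x)=\alpha(y^{-1},x)=\alpha(y,x^{-1})=(\alpha\circ t_X)(y,x).$$
So $t\in ZA(1)$. But $t_1=1$, while $t_{C_3}$ is not the identity. Hence $t$ does not lie in $\iota_A(CA(1))=\mathbb Q\cdot\mathrm{id}$.
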